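# A short proof of the local equivalence of the stochastic heat equation and Dynkin's Gaussian field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbaum, Foondun and Khoshnevisan compared the solution of the linear stochastic heat equation, at a fixed time, with the Gaussian field of Dynkin's isomorphism theorem. We give a short proof of their theorem in its full generality. It uses only finite covariance matrices and one application of the strong Markov property. It also gives more: on compact sets, the law of the solution is equivalent to that of Dynkin's field itself, with no smooth perturbation. An appendix, not needed for the proof, shows that the space-time equivalence used in the original argument is false in general.

## 1. The theorem

### Setting

The setting is that of [EFK]. Let $E$ be a locally compact separable metric space with a Radon measure $m$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(m)$.

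Let $X$ be a Borel right process on $E$ with generator $\mathcal L$, semigroup $P_s$, and transition densities $p_s(x,y)$ that satisfy the Chapman–Kolmogorov equation pointwise. Put $p_s^x=p_s(x,\cdot)$. The standing assumptions are as follows.

- $X$ has a dual process with respect to $m$, so $P_s$ and $P_s^*$ are contractions of $L^2(m)$.
- $P_sP_r^*=P_r^*P_s$ for all $r,s\ge0$.
- $\bar P_s=P_s^*P_s$ is the semigroup of a Borel right process $\bar X$, with the symmetric transition densities $\bar p_s(x,y)=(p_s^x,p_s^y)$.

The potential densities of $\bar X$ are
$$
\bar u_\alpha(x,y)=\int_0^\infty e^{-\alpha s}\,\bar p_s(x,y)\,ds,\qquad \alpha>0 .
$$
*Dynkin's field* $\eta_\alpha$ is the centered Gaussian field on $E$ with covariance $\bar u_\alpha$.

Let $\dot W$ be white noise with control measure $ds\times dm$. Consider the heat equation $\partial_tU=\mathcal LU+\dot W$ and the cable equation $\partial_tV_\alpha=\mathcal LV_\alpha-\frac\alpha2V_\alpha+\dot W$, both started from zero. Their mild solutions are $U=V_0$ and $V_\alpha$, where
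$$
V_\alpha(t,x)=\int_0^t\!\!\int_E e^{-\alpha(t-s)/2}\,p_{t-s}(x,y)\,W(dy\,ds).
$$
As in [EFK], put
$$
S_\alpha(t,x)=\int_t^\infty\!\!\int_E e^{-\alpha s/2}\,p_s(x,y)\,W(dy\,ds).
$$
Laws on $\mathbb R^A$ are taken on the product $\sigma$-field. *Equivalent* means mutually absolutely continuous.

**Theorem.** *Assume that $\bar u_\alpha$ is finite and continuous on $E\times E$ for some (equivalently, all) $\alpha>0$. Fix $\alpha>0$ and $t>0$.*

1. *For every compact $A\subset E$, the laws on $\mathbb R^A$ of $U(t,\cdot)$, $V_\alpha(t,\cdot)$ and $\eta_\alpha$ are equivalent.*
2. *The fields $S_\alpha(t,\cdot)$ and $V_\alpha(t,\cdot)$ are independent and $L^2(\mathrm P)$-continuous, and their sum has the law of $\eta_\alpha$. Moreover $S_\alpha(t,\cdot)$ is smoother than $V_\alpha(t,\cdot)$ in the sense of [EFK]: for all $x,y\in E$,*
$$
\mathrm E\,|S_\alpha(t,x)-S_\alpha(t,y)|^2\le\frac1{e^{\alpha t}-1}\,\mathrm E\,|V_\alpha(t,x)-V_\alpha(t,y)|^2 .
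$$

### Previous work

With $\eta_\alpha$ omitted from part 1, this is the main theorem of Eisenbaum, Foondun and Khoshnevisan [EFK, Theorem 1.1]. It explains the correspondence between the heat equation and local times found by Foondun, Khoshnevisan and Nualart [FKN]. Related results for particular generators include a local equivalence theorem for the Laplacian [MT, Corollary 4] and a decomposition with a $C^\infty$ remainder for the fractional Laplacian [FKM, Proposition 3.1]. I know of no argument for the general theorem other than the one in [EFK].

That argument derives part 1 from the assertion that $U$ and $V_\alpha$ have equivalent laws on $[0,T]\times A$ [EFK, Proposition 3.3]. It uses a local-time estimate, exponential moment bounds, Novikov's criterion, and repeated application of Girsanov's theorem for white noise.

It also has a gap. The noise is changed only over $A$, while the solution on $A$ depends on the noise over all of $E$. For Brownian motion and $A=\{0\}$, the Girsanov density used there is identically $1$, although $U(t,0)$ and $V_\alpha(t,0)$ have different variances.

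### What is new

- The proof of part 1 is new. It replaces the whole change-of-measure argument by a bound on the trace of a finite matrix (Step 2 below). It needs neither stochastic calculus nor the Feldman–Hájek theorem.
- The equivalence with $\eta_\alpha$ itself is not in [EFK]. It comes from the same estimate.
- The appendix gives a counterexample to [EFK, Proposition 3.3], so the original route cannot be repaired in this generality.

The decomposition and the constant in part 2 are from [EFK]. The use of the symmetrized relative entropy of finite-dimensional marginals in Step 3 goes back to Hájek [H], and we prove what we need. Traces of the kind bounded in Step 2 appear in Driscoll's criterion for Gaussian paths to lie in a reproducing kernel Hilbert space [D, LB]. The first-entrance decomposition (6) is classical.

Besides the Wiener isometry, we use the defining properties of the local times of $\bar X$ [MR, Section 3.6]. For each $x$, the local time $L^x$ is a continuous additive functional that vanishes up to the first visit to $x$, and
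$$
\bar u_\alpha(z,x)=\mathrm E^z\int_0^\infty e^{-\alpha s}\,dL^x_s\qquad(z\in E). \tag{1}
$$

## 2. Proof

Write $u=\bar u_\alpha$. For symmetric kernels or matrices, $K\preceq K'$ means that $K'-K$ is positive semidefinite. For a finite set $F$, let $K_F$ be the matrix $(K(x,y))_{x,y\in F}$.

### Step 1. Covariances, and part 2

By Chapman–Kolmogorov, $p^x_{s+r}=P_r^*p_s^x$. Since $u(x,x)<\infty$, we have $p_s^x\in L^2(m)$ for almost every $s>0$, and hence for every $s>0$. Since $P_r^*$ is a contraction, for every finitely supported $c:E\to\mathbb R$ the quantity
$$
\sum_{x,y}c(x)c(y)\,\bar p_s(x,y)=\Big\|\sum_xc(x)\,p_s^x\Big\|^2 \tag{2}
$$
is nonincreasing in $s$. Thus $0\preceq\bar p_{s'}\preceq\bar p_s$ when $s\le s'$.

By the Wiener isometry, the covariances of $U(t,\cdot)$, $V_\alpha(t,\cdot)$ and $S_\alpha(t,\cdot)$ are
$$
C_U=\int_0^t\bar p_s\,ds,\qquad C_V=\int_0^te^{-\alpha s}\bar p_s\,ds,\qquad C_S=\int_t^\infty e^{-\alpha s}\bar p_s\,ds .
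$$
Comparing $\bar p_s$ with $\bar p_t$ gives $\alpha C_S\preceq e^{-\alpha t}\bar p_t$ and $\alpha C_V\succeq(1-e^{-\alpha t})\bar p_t$. As $C_V+C_S=u$, it follows that
$$
C_S\preceq\frac{C_V}{e^{\alpha t}-1},\qquad C_V\succeq(1-e^{-\alpha t})\,u . \tag{3}
$$

The fields $V_\alpha(t,\cdot)$ and $S_\alpha(t,\cdot)$ use disjoint parts of the noise. So they are independent, and their sum has covariance $u$. They are $L^2(\mathrm P)$-continuous because $C_V,C_S\preceq u$ and $u$ is continuous. Together with (3), this proves part 2.

We record two more facts for part 1. First, **every matrix $u_F$ is invertible.** Indeed, if $c^{\mathsf T}u_Fc=0$, then (2) vanishes for all $s>0$. Hence $\sum_xc(x)P_s\psi(x)=0$ for every $\psi\in C_c(E)$. Letting $s\downarrow0$, right continuity of paths gives $\sum_xc(x)\psi(x)=0$, so $c=0$.

Second, the Chapman–Kolmogorov equation for $\bar p$ gives
$$
w(x,y):=\int_Eu(z,x)\,u(z,y)\,m(dz)=\int_0^\infty se^{-\alpha s}\,\bar p_s(x,y)\,ds .
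$$
This kernel is finite by the monotonicity of (2). Let $b=\max(\alpha e^{\alpha t},1/t)$. Then $1-e^{-\alpha s}\le b\,se^{-\alpha s}$ for $s\le t$, and $e^{-\alpha s}\le b\,se^{-\alpha s}$ for $s\ge t$. Therefore
$$
0\preceq K-C_V\preceq b\,w\qquad\text{for both } K=C_U \text{ and } K=u . \tag{4}
$$

### Step 2. A trace bound

Fix a nonempty compact set $A$. The kernel $u$ is continuous and nonnegative, and $u(a,a)>0$ for every $a$ by Step 1. So there is a finite set $F_0\subset A$ such that
$$
\rho=\sum_{a\in F_0}u(\cdot,a)
$$
is strictly positive on $A$. By compactness, there is $M<\infty$ with $u(x,y)\le M\rho(x)$ for all $x,y\in A$. We claim that
$$
\operatorname{tr}\big(u_F^{-1}w_F\big)\le\frac{M|F_0|}{\alpha}\qquad\text{for every finite } F \text{ with } F_0\subset F\subset A. \tag{5}
$$

Let $\tau=\inf\{s\ge0:\bar X_s\in F\}$. For $z\in E$ and $x\in F$ put
$$
h_z(x)=\mathrm E^z\big[e^{-\alpha\tau};\ \tau<\infty,\ \bar X_\tau=x\big].
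$$
Then $h_z\ge0$ and $\sum_xh_z(x)\le1$. For $y\in F$ we have $L^y_\tau=0$, so (1) and the strong Markov property give
$$
u(z,y)=\sum_{x\in F}h_z(x)\,u(x,y)\qquad(z\in E,\ y\in F). \tag{6}
$$
In other words, the vector $v_z=(u(z,y))_{y\in F}$ equals $u_Fh_z$. Hence
$$
v_z^{\mathsf T}u_F^{-1}v_z=\sum_{x,y\in F}h_z(x)h_z(y)\,u(x,y)\le M\sum_{x\in F}h_z(x)\rho(x)=M\rho(z),
$$
where the last equality is (6) summed over $y\in F_0$.

Now integrate with respect to $m(dz)$. The left side gives $\operatorname{tr}(u_F^{-1}w_F)$, because $w_F=\int v_zv_z^{\mathsf T}\,m(dz)$. The right side gives at most $M|F_0|/\alpha$, because $u$ is symmetric and $\int u(a,z)\,m(dz)\le1/\alpha$. This proves (5).

### Step 3. Equivalence

Let $K$ be $C_U$ or $u$. Let $\mu$ and $\nu$ be the centered Gaussian laws on $\mathbb R^A$ with covariances $C_V$ and $K$. For $F$ as in (5), put $C=(C_V)_F$ and $D=K_F$. These matrices are positive definite by Step 1, so the marginals of $\mu$ and $\nu$ on $\mathbb R^F$ have positive densities $f$ and $g$.

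Up to an additive constant, $\log(f/g)(\xi)$ equals $-\frac12\xi^{\mathsf T}(C^{-1}-D^{-1})\xi$. Therefore
$$
\begin{aligned}
\int_{\mathbb R^F}(f-g)\log\frac fg
&=\tfrac12\operatorname{tr}\big[(C^{-1}-D^{-1})(D-C)\big]
\le\tfrac12\operatorname{tr}\big[C^{-1}(D-C)\big]\\
&\le\frac{b\,\operatorname{tr}(u_F^{-1}w_F)}{2(1-e^{-\alpha t})}
\le\frac{bM|F_0|}{2\alpha(1-e^{-\alpha t})}=:J .
\end{aligned}
$$
Here we used (3), (4) and (5). We also used that inversion reverses $\preceq$ on positive definite matrices, and that a product of two positive semidefinite matrices has nonnegative trace. The constant $J$ does not depend on $F$.

For every $r>0$ we have, pointwise,
$$
f\le e^rg+\frac1r\,(f-g)\log\frac fg .
$$
Indeed, the last term is always nonnegative, and it is at least $f-g$ where $f>e^rg$. Every cylinder set $B\subset\mathbb R^A$ is based on some finite $F\supset F_0$, so integration gives
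$$
\mu(B)\le e^r\nu(B)+J/r .
$$
The sets $B$ that satisfy this inequality form a monotone class, and the cylinder sets form an algebra. So it holds for every measurable $B$. If $\nu(B)=0$, letting $r\to\infty$ gives $\mu(B)=0$.

Since $(f-g)\log(f/g)$ is symmetric in $f$ and $g$, the same argument applies with $\mu$ and $\nu$ exchanged. This proves part 1. $\qquad\blacksquare$

**Remark on the hypotheses.** Two facts that belong to the setting of [EFK] can be checked directly.

(a) The Chapman–Kolmogorov equation for $\bar p$ holds pointwise. Since $\bar p_s(x,\cdot)=P_sp_s^x$, the commutation property gives
$$
\big(\bar p_s(x,\cdot),\bar p_r(y,\cdot)\big)=(P_sp_s^x,P_rp_r^y)=(P_r^*p_s^x,P_s^*p_r^y)=\bar p_{s+r}(x,y).
$$

(b) If one $\bar u_\alpha$ is finite and continuous, then all are. The monotonicity of (2) makes them all finite and gives $(1-e^{-\alpha t})\bar u_\alpha\preceq C_U\preceq e^{\alpha t}\bar u_\alpha$ for every $\alpha>0$. A positive semidefinite kernel that is $\preceq$ a continuous kernel is itself continuous.

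## Appendix. Space-time equivalence can fail

This appendix is not used above. It shows why the theorem has to be proved at a fixed time.

**Proposition.** *There are a symmetric process $X$ satisfying all the hypotheses of the Theorem and a compact set $A$ such that, for all $T,\alpha>0$, the laws of $U$ and $V_\alpha$ on $[0,T]\times A$ are mutually singular.*

**Proof.** We construct $X$ so that observing $A$ over a time interval reveals information about infinitely many sites outside $A$.

*The process.* Let $A=[0,1]$ and $E=A\cup\{2,3,\dots\}$. Let $m$ be Lebesgue measure on $A$ plus counting measure on $\{2,3,\dots\}$. On $\mathcal F=H^1[0,1]\oplus\ell^2$ define
$$
\mathcal E(f,f)=\int_0^1f'(x)^2\,dx+\sum_{n\ge2}2^{-n}\big(f(n)-f(1/n)\big)^2 .
$$
For $\lambda>0$, the form $\mathcal E_\lambda=\mathcal E+\lambda(\cdot,\cdot)$ gives a norm equivalent to the usual norm of $\mathcal F$. Normal contractions do not increase $\mathcal E$, so it is a Dirichlet form.

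Its semigroup $P_s$ is Markovian and strongly continuous on $\mathcal F$, and $\mathcal F$ embeds densely and continuously in $C_0(E)$. So $P_s$ is a Feller semigroup. Let $X$ be the corresponding process.

Evaluation at $x$ is a bounded functional on $\mathcal F$ that depends norm-continuously on $x$, and $P_s$ maps $L^2(m)$ boundedly into $\mathcal F$ for $s>0$. Hence $X$ has continuous symmetric transition densities. Its $\lambda$-potential density is the reproducing kernel of $(\mathcal F,\mathcal E_\lambda)$, which is finite and continuous. With $\bar X_s=X_{2s}$, all the hypotheses hold.

For $\beta\in\{0,\alpha\}$ and $n\ge2$ put
$$
Z_n^\beta=\int_0^TV_\beta(s,n)\,ds .
$$
The field $V_\beta$ is $L^2(\mathrm P)$-continuous in $(s,x)$, so this integral and the integrals of $V_\beta$ below are $L^2(\mathrm P)$-limits of Riemann sums.

*The field on $[0,T]\times A$ determines $Z_n^\beta$, by a rule independent of $\beta$.* Fix $n$, and take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For small $\varepsilon>0$, the function
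$$
\varphi(x)=\big(1+2^{-n-1}|x-1/n|\big)\,\chi\big((x-1/n)/\varepsilon\big)
$$
is supported in $(0,1)$ and vanishes at $1/k$ for $k\ne n$. At $1/n$ it equals $1$, and its derivative jumps by $2^{-n}$.

Let $\psi=\varphi''$ on $A\setminus\{1/n\}$ and $\psi=0$ elsewhere; this function is continuous. Integration by parts gives
$$
\mathcal E(\varphi,f)=-(\psi,f)-2^{-n}f(n)\qquad(f\in\mathcal F).
$$
So $\varphi$ is in the domain of $\mathcal L$, and $\mathcal L\varphi=\psi+2^{-n}\mathbf 1_{\{n\}}$. The weak form of the equation, which follows from the mild form by the stochastic Fubini theorem, reads
$$
(V_\beta(T),\varphi)-\int_0^T(V_\beta(s),\psi)\,ds
=2^{-n}Z_n^\beta-\frac\beta2\int_0^T(V_\beta(s),\varphi)\,ds+\int_0^T\!\!\int_E\varphi\,dW .
$$
As $\varepsilon\to0$, the last two terms tend to $0$ in $L^2(\mathrm P)$, because $\|\varphi\|\to0$ and $\mathrm E\,(V_\beta(s),\varphi)^2\le s\|\varphi\|^2$.

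The left side uses only values on $[0,T]\times A$, with coefficients that do not depend on $\beta$. Approximate it by Riemann sums, and pass to a subsequence that converges almost surely for both values of $\beta$. This gives a measurable function $\Phi_n$ on $\mathbb R^{[0,T]\times A}$ such that $\Phi_n(V_\beta)=Z_n^\beta$ almost surely, for both $\beta=0$ and $\beta=\alpha$.

*The sequence $(Z_n^\beta)$ determines $\beta$.* The processes $B_n(r)=W([0,r]\times\{n\})$ are independent Brownian motions. So the variables
$$
Y_n^\beta=\int_0^T\!\!\int_0^se^{-\beta(s-r)/2}\,dB_n(r)\,ds
$$
are independent centered Gaussians with common variance
$$
\sigma_\beta^2=\int_0^T\Big(\int_0^re^{-\beta s/2}\,ds\Big)^2dr .
$$
By the spectral theorem and the inequality $(1-e^{-x})^2\le x$,
$$
\|p_r(n,\cdot)-\mathbf 1_{\{n\}}\|^2=\|P_r\mathbf 1_{\{n\}}-\mathbf 1_{\{n\}}\|^2\le r\,\mathcal E(\mathbf 1_{\{n\}},\mathbf 1_{\{n\}})=r\,2^{-n}.
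$$
The Wiener isometry and Cauchy–Schwarz now give $\mathrm E\,(Z_n^\beta-Y_n^\beta)^2\le T^42^{-n}$. Hence $Z_n^\beta-Y_n^\beta\to0$ almost surely. By the strong law of large numbers,
$$
\frac1N\sum_{n=2}^{N+1}\Phi_n(V_\beta)^2\longrightarrow\sigma_\beta^2\quad\text{almost surely.}
$$
Since $\sigma_\alpha^2<\sigma_0^2$, the two laws are mutually singular. $\qquad\blacksquare$
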